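# A short proof of the Burq–Thomann–Tzvetkov theorem on Gibbs solutions of the 2d cubic NLS and the half-wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq, Thomann and Tzvetkov constructed global solutions, distributed at all times according to the Gibbs measure, for the renormalised cubic Schrödinger equation on a compact surface or planar domain and for the cubic half-wave equation on the circle. We give one short proof of both results, with the same spectral cutoffs and counterterms. It needs no Weyl remainder estimate, spectral cluster bound, multilinear estimate for the nonlinearity, Skorokhod representation or superposition principle. It also applies to every bounded planar domain on which the renormalised potential energy converges, including all Lipschitz domains.

## 1. Introduction

### 1.1 The theorem

We consider three cases.

- **(S)** $M$ is a smooth closed Riemannian surface and $A=1-\Delta$.
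- **(D)** $M\subset\mathbb R^2$ is a bounded domain and $A=1-\Delta$, with Dirichlet conditions.
- **(W)** $M=\mathbb R/2\pi\mathbb Z$, with measure $dx/2\pi$, and $A=1+|D|$.

As in [BTT], $M$ has measure $1$. Let $(e_n)_{n\ge1}$ be an orthonormal basis with $Ae_n=a_ne_n$ and $1\le a_1\le a_2\le\cdots$. In case (W) we take the exponentials. We identify $u=\sum z_ne_n$ with $z\in\mathbb C^{\mathbb N}$ and put
$$
u_N=\Pi_Nu=\sum_{n\le N}z_ne_n,\qquad
\|u\|_{\mathcal H^s}^2=\sum_n a_n^s|z_n|^2,\qquad
X^0=\bigcap_{s>0}\mathcal H^{-s}.
$$
Thus $\mathcal H^s$ is the spectrally defined Sobolev space $H^s$ in cases (S) and (D), and $H^{s/2}$ in case (W).

Let $\mu$ be the product of the Gaussian measures $\frac{a_n}{\pi}e^{-a_n|z_n|^2}d^2z_n$. The symbols $\mathbb E$ and $\|\cdot\|_p$ refer to $\mu$. Set
$$
\alpha_N=\sum_{n\le N}a_n^{-1},\qquad
m_N=\|u_N\|_{L^2}^2-\alpha_N,\qquad
f_N=\int_M\Big(\tfrac12|u_N|^4-2\alpha_N|u_N|^2+\alpha_N^2\Big).
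$$

Fix a coupling constant $\kappa>0$. In cases (S) and (D), the truncated potential, nonlinearity and Gibbs density are
$$
H_N=\kappa f_N,\qquad
F_N=\kappa\,\Pi_N\big(|u_N|^2u_N-2\alpha_Nu_N\big),\qquad
R_N=Z_N^{-1}e^{-H_N}.
$$
In case (W), fix a nonzero continuous function $\chi\ge0$ with compact support, and put
$$
H_N=\kappa\big(\tfrac12\|u_N\|_{L^4}^4-\|u_N\|_{L^2}^4\big),\qquad
F_N=\kappa\,\Pi_N\big(|u_N|^2u_N-2\|u_N\|_{L^2}^2u_N\big),
$$
$$
R_N=Z_N^{-1}\chi(m_N)e^{-H_N}.
$$
The constant $Z_N$ makes $\mathbb ER_N=1$. We will see that this is possible for large $N$. In all cases the $n$th coefficient of $F_N$ is $\bar\partial_nH_N$, where $\bar\partial_n=\partial/\partial\bar z_n$.

In cases (S) and (D), let $p_t$ be the kernel of $e^{t\Delta}$, and define
$$
r_t(x)=p_t(x,x)-\frac1{4\pi t},\qquad k(x)=\int_0^\infty e^{-t}|r_t(x)|\,dt.
$$
In case (D) we assume
$$
k\in L^2(M).\tag{1}
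$$
This holds whenever $\log\operatorname{dist}(\cdot,\partial M)\in L^2(M)$, and so for every Lipschitz domain (Section 2). The assumption loses nothing. If (1) fails, then $\mathbb Ef_N\to\infty$, and the $L^p$ limit of $f_N$ by which [BTT] define the Gibbs measure does not exist (Remark 3).

**Theorem 1.** *In each of the three cases the following hold.*

*(i) For every $p<\infty$, the sequences $H_N$ and $R_N$ converge in $L^p(\mu)$ to limits $H$ and $R$, and $F_N$ converges in $L^p(\mu;\mathcal H^{-1})$ to a limit $F$. The measure $\rho=R\mu$ is a probability measure on $X^0$. In cases (S) and (D), $R=Z^{-1}e^{-H}$, so $\rho$ and $\mu$ have the same null sets.*

*(ii) There is a stationary process $u$ with paths in $C(\mathbb R;X^0)$ such that $u(t)$ has law $\rho$ for every $t$ and, almost surely,*
$$
i\partial_tu=Au+F(u).
$$
*Precisely, $F(u)\in L^2_{\rm loc}(\mathbb R;\mathcal H^{-1})$ and the equation holds in integrated form in $\mathcal H^{-3}$. There is a Borel set $\Sigma$ with $\rho(\Sigma)=1$, each of whose points is the initial value of such a global solution.*

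This contains Theorems 1.7 and 1.11 of [BTT], which that paper names as its main result. It also contains the constructions of the two measures, Theorems 1.6 and 1.10 there. We use the numbering of the December 2014 version. On the circle, their cutoffs are ours with $N$ odd. Their auxiliary Propositions 1.4 and 1.9 also give rates for $F_N\to F$ and, on the circle, a finer topology. The limit $F$ is the same, and we do not need these refinements.

We include $\kappa$ because of a normalisation slip in [BTT]. The half-wave equation is printed there with $\kappa=1$ and its density with $\kappa=2$. The two must agree for the truncated measure to be invariant, as their proof requires. Theorem 1 covers both corrections.

### 1.2 Previous proofs

On the flat torus, Bourgain [B] constructed strong solutions, and Deng, Nahmod and Yue [DNY] treated higher powers. For weak solutions in the present generality there are three relevant approaches.

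- **Burq, Thomann and Tzvetkov** [BTT] control the counterterm using the pointwise Weyl law with remainder of Hörmander and Seeley, together with Sogge's spectral cluster bound. These are results for smooth boundaries. For each equation they estimate the potential and the nonlinearity by separate multilinear expansions. Following [AC, DD], they then prove tightness in Sobolev path spaces and use the theorems of Prokhorov and Skorokhod.
- **Oh and Thomann** [OT] replace the expansions by Wick calculus and treat all defocusing odd powers. They retain eigenfunction estimates, a separate estimate for the nonlinearity, and the Prokhorov–Skorokhod argument. Their counterterm depends on $x$, so their equation differs in general from that of [BTT].
- **Ammari, Farhat and Sohinger** [AFS] deduce almost sure existence from the Liouville equation and an infinite-dimensional superposition principle. Following [AS], they regard the nonlinearity as the Malliavin derivative of the potential. The differentiability and exponential integrability of the potential are hypotheses of their abstract result.

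### 1.3 What is new

Our tools are classical. The contribution is to remove four parts of the earlier arguments.

1. **Sharp spectral asymptotics.** In Nelson's argument [N, Si] we lower the cutoff of the field but freeze the geometric part of the counterterm. That part then only has to converge, at no particular rate, and a first-order heat kernel estimate suffices. This also gives the extension to rough domains.
2. **Estimates for the nonlinearity.** Differentiation is bounded on Gaussian polynomials of degree at most four. Hence convergence of $H_N$ implies convergence of $F_N$.
3. **The separate half-wave analysis.** It is replaced by the identity $H_N=\kappa(f_N-m_N^2)$.
4. **Sobolev path-space compactness and Skorokhod's theorem.** We take the limit in scalar coordinates, on the whole time axis at once. Sobolev continuity follows afterwards from the chain rule.

We use the theorems of Liouville and Prokhorov, the continuity theorem for Laplace transforms [F, XIII.1], and the following textbook facts.

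- **Hypercontractivity** [J, Theorem 5.10]. For a polynomial $P$ of degree at most four in finitely many $z_n,\bar z_n$,
$$
\|P\|_p\le Cp^2\|P\|_2\qquad(1\le p<\infty),\tag{2}
$$
where $C$ is an absolute constant.
- **Heat kernels.** On a closed surface, $p_t(x,x)=(4\pi t)^{-1}+O(1)$ uniformly for $x\in M$ and $0<t\le1$ [C, Chapter VI]. Dirichlet heat kernels increase with the domain [D, §2.1].

## 2. The spectral input

Define
$$
G_N(x,y)=\sum_{n\le N}\frac{e_n(x)\overline{e_n(y)}}{a_n},\qquad
\sigma_N(x)=G_N(x,x),\qquad K_N=\sigma_N-\alpha_N.
$$

**Lemma 2.**

*(a) $a_n\ge cn$. In particular, $\alpha_N\le C\log(N+1)$ and $\mu(X^0)=1$.*

*(b) $\|G_N-G_L\|_{L^4(M\times M)}\le C(L+1)^{-1/4}$ for $0\le L\le N$.*

*(c) $K_N$ converges in $L^2(M)$.*

*Proof.* In case (S), $r_t(x)$ is bounded in $(t,x)$; for $t\ge1$ use that $p_t(x,x)$ decreases in $t$. Thus $k$ is bounded.

In case (D), put $d=\operatorname{dist}(x,\partial M)$. Kac's principle of not feeling the boundary gives
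$$
0\le-r_t(x)\le\min\{(4\pi t)^{-1},d^{-2}\}.\tag{3}
$$
To see this, note that $p_t(x,\cdot)$ lies between the Dirichlet kernel of the disc $B(x,d)$ and the free kernel. Their difference solves the heat equation in the disc, with zero initial data and boundary values $(4\pi t)^{-1}e^{-d^2/4t}\le d^{-2}$. The maximum principle gives (3). Integrating (3) gives $k\le C(1+|\log d|)$, which proves the sufficient condition stated after (1).

In all three cases we now have
$$
\sum_ne^{-a_n/\lambda}|e_n(x)|^2\le C\lambda,
\qquad\text{and hence}\qquad
\sum_{a_n\le\lambda}|e_n(x)|^2\le C\lambda
\qquad(\lambda\ge1).\tag{4}
$$
Indeed, the first sum is $e^{-1/\lambda}p_{1/\lambda}(x,x)$ in dimension two, and a geometric series in case (W).

**(a)** Integrate (4) over $M$ with $\lambda=a_n$.

**(b)** Split $G_N-G_L$ into blocks according to $2^j\le a_n<2^{j+1}$. By Cauchy–Schwarz and (4), each block is bounded by $C$. By orthogonality, its squared $L^2$ norm is $\sum a_n^{-2}\le C2^{-j}$. Its $L^4$ norm is therefore at most $C2^{-j/4}$. By (a), only blocks with $2^{j+1}>c(L+1)$ occur. Summing proves (b).

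**(c)** In case (W), $K_N=0$. Otherwise put $\lambda=a_N$ and write $\sigma_N=S_\lambda+J_N$, where
$$
S_\lambda(x)=\sum_n\frac{e^{-a_n/\lambda}}{a_n}|e_n(x)|^2
=c_\lambda+\int_{1/\lambda}^\infty e^{-t}r_t(x)\,dt,
\qquad c_\lambda=\int_{1/\lambda}^\infty\frac{e^{-t}}{4\pi t}\,dt.
$$
We treat $J_N$ by Karamata's method. The positive measures
$$
\tau_{\lambda,x}=\lambda^{-1}\sum_ne^{-a_n/\lambda}|e_n(x)|^2\,\delta_{a_n/\lambda}
$$
on $[0,\infty)$ have uniformly bounded mass, by (4). Fix $x$ and $\theta\ge0$, and put $t=(1+\theta)/\lambda$. As $\lambda\to\infty$,
$$
\int e^{-\theta s}\,d\tau_{\lambda,x}(s)=\lambda^{-1}e^{-t}p_t(x,x)\longrightarrow\frac1{4\pi(1+\theta)}.
$$
Hence $\tau_{\lambda,x}$ converges weakly to $(4\pi)^{-1}e^{-s}ds$. Since $\mathbf 1_{a_n<\lambda}\le\mathbf 1_{n\le N}\le\mathbf 1_{a_n\le\lambda}$,
$$
\int\frac{e^s\mathbf 1_{s<1}-1}{s}\,d\tau_{\lambda,x}(s)
\le J_N(x)\le
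\int\frac{e^s\mathbf 1_{s\le1}-1}{s}\,d\tau_{\lambda,x}(s).
$$
Give both integrands the value $1$ at $s=0$. They are bounded, and away from $s=1$ they are continuous and equal. Therefore $J_N(x)$ is uniformly bounded and converges to a constant independent of $x$.

It follows that $v_N=\sigma_N-c_{a_N}$ converges pointwise, with $|v_N|\le C+k$. By dominated convergence it converges in $L^2(M)$. So does $K_N=v_N-\int_Mv_N$. ∎

## 3. Proof of Theorem 1(i)

### Step 1. The potential

For a centred circular complex Gaussian variable $X$ with $\mathbb E|X|^2=\sigma$, put
$$
W_0(X)=1,\qquad W_1(X)=|X|^2-\sigma,\qquad W_2(X)=\tfrac12|X|^4-2\sigma|X|^2+\sigma^2.
$$
If $X,Y$ are jointly circular Gaussian and $g=\mathbb E[X\bar Y]$, Wick's formula states that
$$
\mathbb E[W_j(X)W_l(Y)]=\delta_{jl}|g|^{2j}.\tag{5}
$$
Indeed, $W_j(X)/j!$ is the coefficient of $(st)^j$ in $\mathcal E_X(s,t)=e^{sX+t\bar X-st\sigma}$, and $\mathbb E[\mathcal E_X(s,t)\mathcal E_Y(s',t')]=e^{st'g+ts'\bar g}$.

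For real $K\in L^2(M)$, define
$$
V_N(K)=\int_M\big(W_2(u_N(x))+2K(x)W_1(u_N(x))+K(x)^2\big)\,dx.
$$
With $\beta=\sigma_N-K$, the integrand equals $\frac12(|u_N|^2-2\beta)^2-\beta^2$. Hence
$$
f_N=V_N(K_N),\qquad V_N(K)\ge-\|\sigma_N-K\|_{L^2(M)}^2.\tag{6}
$$
For $L\le N$ we have $\mathbb E[u_N(x)\overline{u_L(y)}]=G_L(x,y)$. Thus (5) gives
$$
\mathbb E[V_N(K)V_L(K')]
=\iint\Big(|G_L|^4+4K(x)K'(y)|G_L|^2+K(x)^2K'(y)^2\Big)\,dx\,dy.\tag{7}
$$
Take $K=K_N$ and $K'=K_L$. By Lemma 2(b) and (c), $\mathbb E[f_Nf_L]$ has a finite limit as $N,L\to\infty$. Therefore $\mathbb E(f_N-f_L)^2\to0$. By (2), $f_N$ converges in every $L^p(\mu)$, $p<\infty$, to a limit $f$.

### Step 2. Exponential integrability

Fix $N$ and let $1\le L\le N$. We compare $f_N$ with $V_L(K_N)$, keeping $K_N$ fixed. Since $\sigma_L-K_N=\alpha_L+K_L-K_N$, Lemma 2 and (6) give
$$
V_L(K_N)\ge-C\log^2(L+1).
$$
By (7), Hölder's inequality and Lemma 2,
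$$
\begin{aligned}
\|f_N-V_L(K_N)\|_2^2
&=\iint\big(|G_N|^2-|G_L|^2\big)\big(|G_N|^2+|G_L|^2+4K_N(x)K_N(y)\big)\,dx\,dy\\
&\le C\|G_N-G_L\|_{L^4}\le CL^{-1/4}.
\end{aligned}
$$
For an integer $j\ge1$, choose $L=\min(N,j^{16})$. Then $\|f_N-V_L(K_N)\|_j\le C$: the difference vanishes if $L=N$, and otherwise (2) applies. So the negative part $f_N^-=\max(-f_N,0)$ satisfies
$$
\|f_N^-\|_j\le C\log^2(j+1),
$$
uniformly in $N$. Expanding the exponential and using $j!\ge(j/e)^j$, we obtain for every $p>0$
$$
\sup_N\mathbb E\,e^{-pf_N}\le1+\sum_{j\ge1}\Big(\frac{Cp\log^2(j+1)}{j}\Big)^j<\infty.\tag{8}
$$

### Step 3. The densities

We have $\|m_N-m_L\|_2^2=\sum_{L<n\le N}a_n^{-2}\to0$. By (2), $m_N$ converges in every $L^p(\mu)$, $p<\infty$, to a limit $m$. In case (W), expanding the square shows that
$$
H_N=\kappa(f_N-m_N^2).
$$
Thus $H_N$ converges in every $L^p(\mu)$ in all three cases. Moreover,
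$$
Z_NR_N=w(m_N)e^{-\kappa f_N},
$$
where $w=1$ in cases (S) and (D), and $w(s)=\chi(s)e^{\kappa s^2}$ in case (W).

The function $w$ is bounded and continuous. The right side therefore converges in probability to $w(m)e^{-\kappa f}$. By (8) it is bounded in every $L^p(\mu)$, so it converges in every $L^p(\mu)$, $p<\infty$.

To conclude that $R_N$ converges, we need $Z=\mathbb E[w(m)e^{-\kappa f}]>0$. This is clear if $w=1$. In case (W), the law of $m_N$ has support $[-\alpha_N,\infty)$, and $\alpha_N\to\infty$. The remainder $m-m_N$ is independent of $m_N$ and tends to $0$ in probability. Hence the law of $m$ charges every open interval, and $Z>0$.

### Step 4. The nonlinearity

Every real polynomial $P$ of degree at most four satisfies
$$
\sum_na_n^{-1}\|\bar\partial_nP\|_2^2\le2\|P\|_2^2.\tag{9}
$$
To see this, write $z_n=(\xi_n+i\eta_n)/\sqrt{2a_n}$ with independent standard real Gaussians $\xi_n,\eta_n$. The left side equals $\frac12\mathbb E|\nabla_{\xi,\eta}P|^2$. Expand $P=\sum_{|\gamma|\le4}c_\gamma h_\gamma$ in products of normalised Hermite polynomials. Since $h_j'=\sqrt j\,h_{j-1}$, we get $\mathbb E|\nabla P|^2=\sum|\gamma|c_\gamma^2\le4\|P\|_2^2$, which is (9).

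For $p\ge2$, Minkowski's inequality, (2) and (9) now give
$$
\|F_N-F_L\|_{L^p(\mu;\mathcal H^{-1})}^2
\le\sum_na_n^{-1}\|\bar\partial_n(H_N-H_L)\|_p^2
\le C_p\|H_N-H_L\|_2^2\longrightarrow0.
$$
This proves (i). ∎

**Remark 3 (necessity of (1)).** On any bounded domain, the proof of Lemma 2 shows that $v_N$ converges pointwise to a constant minus $k$. By (5) and (6),
$$
\mathbb Ef_N=\|K_N\|_{L^2}^2=\tfrac12\iint(v_N(x)-v_N(y))^2\,dx\,dy.
$$
If $k\notin L^2$, then $\iint(k(x)-k(y))^2\,dx\,dy=\infty$, and Fatou's lemma gives $\mathbb Ef_N\to\infty$.

## 4. Proof of Theorem 1(ii)

The next proposition uses no geometry. In it, $(a_n)$ is any sequence with $a_n\ge1$, and $\mu$ is the corresponding Gaussian measure. Let $\mathcal X=C(\mathbb R;\mathbb C)^{\mathbb N}$, with the Polish topology of locally uniform convergence of each coordinate.

**Proposition 4.** *Let $H_N$ be real $C^2$ functions of $z_1,\dots,z_N$, invariant under $z\mapsto e^{i\theta}z$. Let*
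$$
R_N=w_N\Big(\sum_{n\le N}|z_n|^2\Big)e^{-H_N}
$$
*be probability densities with respect to $\mu$. Suppose that $R_N\to R$ and, for each $n$, $\bar\partial_nH_N\to\Phi_n$ in every $L^p(\mu)$, $p<\infty$. Suppose also that $\|\Phi_n\|_2\le Ca_n^{1/2}$.*

*Then there is a shift-invariant probability measure $\nu$ on $\mathcal X$ under which every $z(t)$ has law $R\mu$ and, almost surely,*
$$
z_n(t)=z_n(0)-i\int_0^t\big(a_nz_n(s)+\Phi_n(z(s))\big)\,ds
\qquad\text{for all }n,t.\tag{10}
$$
*Moreover, for all $T,\varepsilon>0$,*
$$
\mathbb E_\nu\sup_{|t|\le T}|z_n(t)|^2\le C_{T,\varepsilon}\,a_n^{-1+\varepsilon}.\tag{11}
$$

*Proof.* Choose Borel versions of the $\Phi_n$, and put
$$
b_n^N=-i(a_nz_n+\bar\partial_nH_N),\qquad b_n=-i(a_nz_n+\Phi_n).
$$

*The truncated flow.* Consider the system $\dot z_n=b_n^N(z)$. Its first $N$ equations are Hamiltonian. They preserve Lebesgue measure and the energy $\sum_{n\le N}a_n|z_n|^2+H_N$. By phase invariance they also preserve $\sum_{n\le N}|z_n|^2$. The other coordinates rotate. The flow is therefore global and preserves $R_N\mu$. Let $\nu_N$ be the law on $\mathcal X$ of the trajectory with initial law $R_N\mu$.

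*Compactness.* By stationarity and Hölder's inequality,
$$
\mathbb E_{\nu_N}\Big[|z_n(0)|^2+\int_{-T}^T|\dot z_n|^2dt\Big]
=\mathbb E\big[R_N(|z_n|^2+2T|b_n^N|^2)\big]\le C_{n,T},
$$
uniformly in $N$. Given $\delta>0$, consider the paths for which the bracket on the left is at most $2^{n+T}C_{n,T}/\delta$ for all integers $n,T\ge1$. This set has $\nu_N$-measure at least $1-\delta$, and it is relatively compact by Arzelà–Ascoli. By Prokhorov's theorem, a subsequence of $(\nu_N)$ converges weakly to some $\nu$. Time shifts and evaluations are continuous, so $\nu$ is shift invariant and has one-time marginals $R\mu$.

*The equation.* We compare $b_n$ with a continuous function, a device familiar from transport theory [AGS, §8.2]. By Fubini's theorem, $b_n(z(\cdot))$ is locally integrable $\nu$-almost surely. Fix $n$ and $t$, and set
$$
D_\beta(z)=\Big|z_n(t)-z_n(0)-\int_0^t\beta(z(s))\,ds\Big|.
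$$
Take $\beta=b_n^L$. Then $D_\beta$ is nonnegative and continuous on $\mathcal X$. Since $D_{b_n^N}=0$ holds $\nu_N$-almost surely, we have along the subsequence
$$
\mathbb E_\nu D_\beta\le\liminf_N\mathbb E_{\nu_N}D_\beta
\le|t|\lim_N\mathbb E\big[R_N|b_n^N-\beta|\big]
=|t|\,\mathbb E\big[R|b_n-\beta|\big].
$$
By the triangle inequality,
$$
\mathbb E_\nu D_{b_n}\le2|t|\,\mathbb E\big[R|b_n-b_n^L|\big]\longrightarrow0\qquad(L\to\infty).
$$
Thus (10) holds almost surely for all $n$ and all rational $t$, and then for all $t$ by continuity.

*The bound (11).* The linear term in (10) does not change $|z_n|$. For $q\ge2$, the chain rule therefore gives
$$
\sup_{|t|\le T}|z_n(t)|^q\le|z_n(0)|^q+q\int_{-T}^T|z_n(t)|^{q-1}|\Phi_n(z(t))|\,dt.
$$
Take expectations. Use Hölder's inequality, $R\in L^4(\mu)$, and the Gaussian moments $\|z_n\|_p=C_pa_n^{-1/2}$. This yields
$$
\mathbb E_\nu\sup_{|t|\le T}|z_n(t)|^q
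\le C_{q,T}\big(a_n^{-q/2}+a_n^{-(q-1)/2}\|\Phi_n\|_2\big)
\le C_{q,T}\,a_n^{1-q/2}.
$$
Jensen's inequality with $2/q\le\varepsilon$ gives (11). ∎

*Proof of Theorem 1(ii).* Write $F=\sum\Phi_ne_n$. Part (i) supplies the hypotheses of Proposition 4. In particular, $\sum a_n^{-1}\|\Phi_n\|_2^2<\infty$.

Put $u(t)=\sum z_n(t)e_n$. For $0<\varepsilon<s$, the bound (11) and Lemma 2(a) give
$$
\mathbb E_\nu\sum_na_n^{-s}\sup_{|t|\le T}|z_n(t)|^2
\le C\sum_na_n^{-1-s+\varepsilon}<\infty.
$$
So the series for $u$ converges in $C([-T,T];\mathcal H^{-s})$ almost surely. Taking countably many $s$ and $T$, we get $u\in C(\mathbb R;X^0)$ almost surely. Also,
$$
\mathbb E_\nu\int_{-T}^T\|F(u(t))\|_{\mathcal H^{-1}}^2dt
=2T\,\mathbb E\big[R\|F\|_{\mathcal H^{-1}}^2\big]<\infty.
$$
Hence (10) is the asserted equation, written in coordinates.

The same identity applied to $F_N-F$ shows that, along a subsequence, $F_N(u)\to F(u)$ in $L^2_{\rm loc}(\mathbb R;\mathcal H^{-1})$ almost surely. Thus the nonlinearity is the limit of its truncations along the solutions themselves.

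Finally, by inner regularity, the set of paths with these properties contains a $\sigma$-compact set of $\nu$-measure one. Let $\Sigma$ be its image under $z\mapsto z(0)$. This image is $\sigma$-compact, hence Borel, and $\rho(\Sigma)=1$. ∎

## 5. A by-product: zonal NLS on the three-sphere

Proposition 4 also yields Theorem 1.1 of [BTT]. Take $A=1-\Delta$ on zonal functions on $\mathbb S^3$, with measure $\sin^2\theta\,d\theta$. Then $a_n=n^2$ and $e_n=\sqrt{2/\pi}\,\sin(n\theta)/\sin\theta$. For $1\le r<5$, put
$$
q=r+1,\qquad H_N=\frac{2\kappa}{q}\|u_N\|_{L^q}^q,\qquad R_N=Z_N^{-1}e^{-H_N}.
$$
In [BTT] the equation is printed with $\kappa=1$ and the density with $\kappa=\frac12$. We again allow any common value $\kappa>0$.

The tails $s_L=\sum_{n>L}n^{-2}e_n^2$ satisfy
$$
s_L\le C\sum_n\min\{1,(n\sin\theta)^{-2}\}\le C/\sin\theta.
$$
The last function lies in $L^{q/2}$ because $q<6$. For $p\ge q$ and $N\ge L\to\infty$, Minkowski's inequality and dominated convergence give
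$$
\|u_N-u_L\|_{L^p(\mu;L^q)}\le C_p\|s_L\|_{L^{q/2}}^{1/2}\longrightarrow0.
$$
Consequently $e^{-H_N}\le1$ converges in every $L^p(\mu)$, $p<\infty$, to a positive limit. Likewise $\bar\partial_nH_N$ converges to $\Phi_n=\kappa\int|u|^{r-1}u\,e_n$, and $\|\Phi_n\|_2\le C\|e_n\|_{L^\infty}\le Cn$.

Proposition 4 gives a stationary solution of $i\partial_tu=Au+\kappa|u|^{r-1}u$ with the Gibbs law. By (11), its paths are continuous in $H^s$ for every $s<\frac12$. The set $\Sigma$ is obtained as above. Multiplication by $e^{it}$ replaces $A$ by $-\Delta$ and preserves the one-time law.
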